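\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{model}[theorem]{Model}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\barc}{\bar{\mathcal{C}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Forward clusters in the planar orthant model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holmes and Salisbury found the range of parameters in which the
two-dimensional orthant model has an infinite bi-connected cluster, and showed
that its filled forward cluster is strictly monotone and has asymptotic slopes.
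We give a short proof of their theorem. Everything needed about the dual model,
oriented site percolation on the triangular lattice, is proved along the way,
including the absence of percolation at criticality. We also shorten the proof
of their lower bound on the critical probability, and raise it from $0.5730$ to
$0.5738$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

This paper concerns a random directed graph on $\Z^2$, the \emph{orthant
model}, and the oriented percolation model that is dual to it. The orthant model
is a basic example of the \emph{degenerate random environments} that Holmes and
Salisbury \cite{HS1} introduced as a setting for non-elliptic random walks. Our
aim is a short and complete proof of the main theorem of their paper \cite{HS2}.

Let $(U_z)_{z\in\Z^2}$ be independent and uniform on $(0,1)$. Given
$p\in[0,1]$, call the site $z$ \emph{open} if $U_z<p$ and \emph{closed}
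otherwise. This couples all values of $p$.

\begin{model}\label{mod}
An open site $z$ has arrows to $z+e_1$ and $z+e_2$. A closed site $z$ has arrows
to $z-e_1$ and $z-e_2$.
\end{model}

\begin{definition}
Let $o$ be the origin.
\begin{itemize}
\item The \emph{forward cluster} $\mc C_o$ consists of the sites that can be
reached from $o$ along arrows, and the \emph{backward cluster} $\mc B_o$ of those
from which $o$ can be reached. The \emph{bi-connected cluster} is
$\mc M_o=\mc C_o\cap\mc B_o$.
\item The \emph{filled cluster} $\barc_o$ consists of the sites $z$ such that no
infinite self-avoiding nearest-neighbour path from $z$ avoids $\mc C_o$.
\item A path $z_0,z_1,\dots$ has \emph{asymptotic slope} $\rho$ if
$z_n^{[2]}/z_n^{[1]}\to\rho$, where $z=(z^{[1]},z^{[2]})$.
\end{itemize}
\end{definition}

In \emph{oriented site percolation on the triangular lattice} (OTSP) one
considers paths of open sites with steps $-e_1$, $e_2$ and $e_2-e_1$. Let
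$\Theta(p)$ be the probability that an infinite such path starts at $o$, and let
$p_c=\inf\{p:\Theta(p)>0\}$.

\begin{theorem}[Holmes and Salisbury \cite{HS2}]\label{thm:main}
Model \ref{mod} has the following properties.
\begin{enumerate}
\item[(I)] $\mP(|\mc M_o|=\infty)>0$ if and only if $1-p_c\le p\le p_c$.
\item[(II)] If $p_c\le p_1<p_2\le1$, then $\barc_o(p_1)\supsetneq\barc_o(p_2)$
almost surely.
\item[(III)] For each $p>p_c$ there is a constant $\rho_p<-1$ such that, almost
surely, the northwest-pointing and southeast-pointing boundaries of $\barc_o$
have asymptotic slopes $\rho_p$ and $1/\rho_p$. As $p\downarrow p_c$, $\rho_p$
increases strictly to $-1$.
\end{enumerate}
\end{theorem}

At $p=1$ the cluster is a quadrant, and we read $\rho_1=-\infty$ and
$1/\rho_1=0$.

The proof in \cite{HS2} has three layers. The first classifies the possible
shapes of $\barc_o$, and uses structure theorems from \cite{HS1} for $\mc B_o$ and
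$\mc M_o$. The second is Durrett's theory of oriented percolation \cite{Dur},
adapted to OTSP in the notes \cite{HS3}. It includes a block construction with
parallelograms, which shows that the edge speed vanishes at $p_c$ and that finite
clusters have exponential tails. The third is the equality $\Theta(p_c)=0$,
needed at the endpoints in (I), which goes back to the dynamic renormalisation of
Bezuidenhout and Grimmett \cite{BG} (see also \cite{GH,HS3}). Later work on the
orthant model \cite{HS4,HS5,Bee} is aimed at higher dimensions. Hartarsky and
Szab\'o \cite{HSz} treat a class of oriented models containing OTSP, again
starting from the renormalisation of \cite{BG}.

We assume none of these results. Three changes make the argument short.
\begin{itemize}
\item The leftmost points of $\mc C_o$ on successive diagonals already form a
dual path (Proposition \ref{prp:boundary}). No classification of forward or
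backward clusters is needed.
\item One static block argument replaces both renormalisations (Proposition
\ref{prp:wedge}). Its block event is a single open path shaped like the symbol
$<$, and such paths in consecutive blocks are forced to cross.
\item The slope of the boundary comes from the ergodic theorem along a ray
(Proposition \ref{prp:slope}). No exponential estimate is needed.
\end{itemize}

Several ingredients are borrowed. The duality with OTSP and the use of coalescing
walks come from \cite{HS1,HS2}, and the proof of Lemma \ref{lem:B} is a pared-down
form of an argument in \cite{HS1}. Proposition \ref{prp:speed} follows
\cite{Dur,HS3}. In Proposition \ref{prp:wedge}, the choice of a box through
Harris's inequality and the restart from a fully reached interval are ideas of
\cite{BG}, while gluing blocks by crossing paths is as in \cite{Dur}. A different
planar approach to the critical point, by Russo--Seymour--Welsh estimates on the
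square lattice, is due to Duminil-Copin, Tassion and Teixeira \cite{DTT}.

The other main result of \cite{HS2} is the bound $p_c\ge0.5730$, obtained from a
four-case renewal computation and a polynomial of degree $11$. In Section
\ref{sec:bound}, which is not needed for Theorem \ref{thm:main}, one double
geometric series gives slightly more.

\begin{theorem}\label{thm:bound}
$p_c\ge0.5738$.
\end{theorem}

The numerical estimate is $p_c\approx0.5956$ \cite{JG}.

Besides standard facts on random walks, Birkhoff's ergodic theorem, and Harris's
inequality (decreasing events are positively correlated), we quote two general
results.
\begin{enumerate}
\item[(S)] \cite[Theorem VI.2.6]{Lig}. Let $X_{m,n}$, $0\le m<n$, be integrable,
with $X_{0,n}\le X_{0,m}+X_{m,n}$. Suppose that the law of $(X_{m,m+k})_{k\ge1}$
does not depend on $m$, and that $(X_{jk,(j+1)k})_{j\ge0}$ is i.i.d.\ for each
$k$. Then $X_{0,n}/n$ converges almost surely to
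$\lim_n\mE[X_{0,n}]/n=\inf_n\mE[X_{0,n}]/n\in[-\infty,\infty)$.
\item[(P)] \cite[Theorem 0.0]{LSS} with \cite[\S10]{Dur}. There is $\eps_0>0$ with
the following property. Suppose that each $(i,k)\in\Z^2$ is \emph{good} with
probability more than $1-\eps_0$, and that the states of any two sets at
$\ell^\infty$-distance at least $18$ are independent. Then with positive
probability there are good points $(i_k,k)$, $k\ge0$, with $i_0=0$ and
$|i_{k+1}-i_k|=1$.
\end{enumerate}

\section{The forward cluster $\mc C_o$}\label{sec:C}

Except in Lemma \ref{lem:B} and Section \ref{sec:bound}, we use the coordinates
\[
x=z^{[1]}+z^{[2]},\qquad t=z^{[2]}-z^{[1]},
\]
and call $t$ the \emph{time} or \emph{level}. The sites are now the integer points
with $x+t$ even. The arrows from $(x,t)$ lead to $(x+1,t\pm1)$ if it is open, and
to $(x-1,t\pm1)$ if it is closed. So the reflection $t\mapsto-t$ preserves Model
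\ref{mod}. The reflection $x\mapsto-x$, combined with exchanging open and closed,
replaces $p$ by $1-p$. We call this the \emph{mirror symmetry}.

The OTSP steps are $(\pm1,1)$ and $(0,2)$. To make OTSP paths visit every level,
we add the integer points with $x+t$ odd as \emph{midpoints}, and declare them
open.

\begin{definition}
A \emph{track} is an integer-valued function $f$ on an interval of $\Z$ such that
$|f(t+1)-f(t)|\le1$, with $f(t+1)=f(t)$ whenever $(f(t),t)$ is a midpoint. It is
\emph{open} if all its points $(f(t),t)$ are open.
\end{definition}

Open tracks are just open OTSP paths with midpoints inserted. Two tracks that
agree at some time can be spliced there. Translations by sites, and the
reflections $x\mapsto-x$ and $t\mapsto-t$, take tracks to tracks and preserve the
law of the set of open points.

\begin{lemma}\label{lem:cross}
Let $f,g$ be open tracks on the same interval. If $f(s)\le g(s)$ and
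$f(t)\ge g(t)$, then $f$ and $g$ agree at some time between $s$ and $t$
(inclusive). Moreover $\max(f,g)$ and $\min(f,g)$ are open tracks.
\end{lemma}

\begin{proof}
If $f-g$ changes by $2$ in one step, then both tracks move, so both are at sites
and $f-g$ is even. Hence $f-g$ cannot change sign without vanishing, and each step
of $\max(f,g)$ or $\min(f,g)$ is a step of $f$ or of $g$.
\end{proof}

Let $\mathbf A$ be the set of sites lying on an open track defined on all of $\Z$.
If $\Theta(p)>0$ then $\mP(o\in\mathbf A)=\Theta(p)^2/p>0$. The ergodic theorem
then shows that for every site $z\ne o$,
\begin{equation}\label{eq:ray}
\{k\ge1:kz\in\mathbf A\}\quad\text{almost surely has a positive density.}
\end{equation}

Let $\mc T$ be the family of open tracks $f$ on $\Z$ with $f(0)\le0$, and put
\[
h(t)=\inf\{x:(x,t)\in\mc C_o\}.
\]

\begin{proposition}\label{prp:boundary}
\leavevmode
\begin{enumerate}
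\item[(a)] If $f$ is an open track on $\Z$, no arrow leaves the set of sites with
$x\ge f(t)$. In particular $f\le h$ for all $f\in\mc T$.
\item[(b)] Either $h\equiv-\infty$, or $h$ is finite with increments $\pm1$ and
there is $\tilde h\in\mc T$ with $h-1\le\tilde h\le h$.
\item[(c)] Almost surely, $h\equiv-\infty$ if $\Theta(p)=0$, and $h$ is finite if
$\Theta(p)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $(x,t)$ be a site. If $x=f(t)$, it is open and $x+1\ge f(t\pm1)$. If
$x=f(t)+1$, then $f$ is at a midpoint, so $x-1=f(t\pm1)$. If $x\ge f(t)+2$, then
$x-1\ge f(t\pm1)$.

(b) Every site has an arrow to each adjacent level, so $h(t\pm1)\le h(t)+1$. As
$h(0)\le0$, either $h\equiv-\infty$ or $h$ is finite, with increments $\pm1$ by
parity. In the second case, if $(h(t),t)$ is closed then $h(t\pm1)=h(t)-1$, and
this cannot happen at two consecutive times. Let $\tilde h(t)=h(t)-1$ at such
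times, and $\tilde h(t)=h(t)$ otherwise. Each closed site is thereby replaced by
the midpoint between two open sites, so $\tilde h\in\mc T$.

(c) By (a) and (b), $h$ is finite exactly when $\mc T\ne\varnothing$. This has
probability $0$ if $\Theta(p)=0$. It has probability $1$ if $\Theta(p)>0$, by
\eqref{eq:ray} with $z=(-2,0)$.
\end{proof}

\begin{proposition}\label{prp:fill}
If $p>0$ and $\Theta(1-p)=0$, then almost surely $\barc_o$ is the set of sites
$(x,t)$ with $x\ge h(t)$.
\end{proposition}

\begin{proof}
If $x<h(t)$, the path $(x-j,t+j)_{j\ge0}$ avoids $\mc C_o$, so
$(x,t)\notin\barc_o$. The converse is clear when $p=1$, so let $p<1$ and
$x\ge h(t)$. By Proposition \ref{prp:boundary}(c) and the mirror symmetry,
$\mc C_o$ is unbounded to the right on every level. Hence $u\le x\le v$ for some
$(u,t),(v,t)\in\mc C_o$.

From each of these two sites, follow the arrows that increase $t$, and also those
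that decrease $t$. This gives two functions $u(\cdot)\le v(\cdot)$ on $\Z$, with
increments $\pm1$ and with graphs in $\mc C_o$. In either time direction, for
fixed starting sites, $(v-u)/2$ is a lazy simple symmetric random walk absorbed at
$0$. So almost surely, for all starting pairs, only finitely many sites lie
strictly between the two graphs. Every neighbour of such a site lies between the
graphs or on one of them. Therefore $(x,t)\in\barc_o$.
\end{proof}

\begin{lemma}\label{lem:B}
If $0<p<1$ and $\barc_o=\Z^2$ almost surely, then $\mP(|\mc M_o|=\infty)>0$.
\end{lemma}

\begin{proof}
If $\mc B_o$ is infinite, K\"onig's lemma gives a self-avoiding path of arrows
$\cdots\to z_2\to z_1\to o$. When $\barc_o=\Z^2$, every tail of this path meets
$\mc C_o$, so $\mc M_o$ is infinite. It remains to show that
$\mP(|\mc B_o|=\infty)>0$.

Use the original coordinates. Put $a_0=0$ and $b_0=N$. Let $\phi_k(a)$ be the
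first open position at or to the right of $a$ in row $-k-1$, and define
\[
b_{k+1}=\phi_k(b_k),\qquad
a_{k+1}=\begin{cases}a_k-1&\text{if $a_k-1$ and $a_k$ are open in row $-k-1$,}\\
\phi_k(a_k)&\text{otherwise.}\end{cases}
\]
If $a_k<b_k$, every site of $[a_{k+1},b_{k+1})\times\{-k-1\}$ connects to
$[a_k,b_k)\times\{-k\}$. Indeed, the possible extra site $a_k-1$ steps east and
then north, and the others move west until they are at an open site and then step
north.

Each of $(a_k)$ and $(b_k)$ is a random walk with integrable steps, and the drift
of $(a_k)$ is smaller by $p^2$. Take $c$ strictly between the drifts. Then
$\sup_k(a_k-ck)$ and $\sup_k(ck-b_k+N)$ are almost surely finite, with laws that
do not depend on $N$. For large $N$, both are less than $N/2$ with positive
probability. Then $a_k<b_k$ for all $k$, so some site of $[0,N)\times\{0\}$ has an
infinite backward cluster. Translation invariance finishes the proof.
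\end{proof}

\section{Oriented percolation on the triangular lattice}\label{sec:OP}

Write $L_y=\Z\cap(-\infty,y]$. Let $R_n$ be the largest value of $f(n)$ over open
tracks $f$ on $[0,n]$ with $f(0)\le0$. For even $K\ge2$, let
$I=I_K=[-K,K]\times\{0\}$.

We will use an observation from \cite{Dur}. If a set function $F$ satisfies
$F(A\cup B)=\max(F(A),F(B))$, then $F(A\cup B)-F(A)=(F(B)-F(A))^+$. Hence
\begin{equation}\label{eq:add}
F(A\cup B)-F(A)\ge F(L\cup B)-F(L)\qquad\text{whenever }A\subset L.
\end{equation}

\begin{proposition}\label{prp:speed}
For $0<p\le1$ there is a constant $\alpha(p)\in[-\infty,1]$ such that
$R_n/n\to\alpha(p)$ almost surely. Moreover:
\begin{enumerate}
\item[(a)] $\alpha$ is upper semicontinuous, and $\alpha(1)=1$;
\item[(b)] $\alpha(p')\ge\alpha(p)+2(p'-p)$ for $p<p'$;
\item[(c)] $\Theta(p)>0$ implies $\alpha(p)\ge0$, and $\alpha(p)>0$ implies
$\Theta(p)>0$.
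\end{enumerate}
\end{proposition}

\begin{proof}
Let $F_{m,n}(A)$ be the largest $x$ such that some track from $A\times\{m\}$ to
$(x,n)$ is open at times $m,\dots,n-1$. Put $r_n=F_{0,n}(L_0)$, so that
$r_{n+1}-1\le R_n\le r_n\le n$. The variable $r_n$ is integrable, because the
segments $\{x\}\times[0,n)$ are independently open with probability at least $p^n$.
It depends only on the levels below $n$. Also $(r_n,n)$ is a site, since a step
from a site to a midpoint could be replaced by a step to the right. Thus (S)
applies to $X_{m,n}=F_{m,n}(L_{r_m})-r_m$, and gives the convergence with
$\alpha=\lim\mE[r_n]/n=\inf\mE[r_n]/n$.

(a) Clearly $\alpha(1)=1$. The function $\alpha$ is the infimum over $n$ and $M$ of
$\mE[\max(r_n,-M)]/n$. Each of these involves finitely many sites, so is continuous
in $p$.

(b) Raise the parameter from $p$ to $p'$ on the levels $0,\dots,n-1$, one level at
a time. It suffices to show that each change increases $\mE[r_n]$ by at least
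$2(p'-p)$. Consider the change on level $m$. It leaves $y=r_m$ fixed and cannot
decrease $r_n$. With probability $p'-p$ it opens the site $(y,m)$. In that case the
set reached on level $m+1$ was contained in $L_{y-1}$, and it now gains $y$ and
$y+1$. By \eqref{eq:add}, $r_n$ increases by at least
$F_{m+1,n}(L_{y+1})-F_{m+1,n}(L_{y-1})$. Given the levels up to $m$, this has mean
$2$, by translation invariance.

(c) By symmetry $\mP(R_n\ge0)\ge\Theta(p)/2$ for all $n$, which gives the first
claim. If $\alpha(p)>0$, then $\inf_nR_n>-\infty$ almost surely. So for large even
$K$, the following holds with positive probability: for every $n\ge0$, some open
track on $[0,n]$ runs from $x\le K$ to $x\ge1$, and another runs from $x\ge-K$ to
$x\le-1$.

We claim that both tracks can then be chosen to start in $I$. This is clear for
$n=0$. Let $f$ on $[0,n]$ run from $I$ to $x\le-1$, and let $g$ on $[0,n+1]$ run
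from $x\le K$ to $x\ge1$. Then $g(n)>f(n)$, so $\max(f,g)$ followed by the last
step of $g$ runs from $I$ to $x\ge1$. The other track is treated symmetrically, and
the claim follows by induction. Thus arbitrarily long open tracks start in the
finite set $I$, and $\Theta(p)>0$.
\end{proof}

\begin{proposition}\label{prp:wedge}
If $0<p<1$ and $\Theta(p)>0$, then $\Theta(p')>0$ for some $p'<p$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$ with $8\eps<\eps_0$. By \eqref{eq:ray}, choose an even $K\ge2$
with $\mP(I\cap\mathbf A=\varnothing)\le\eps^5$. By Harris's inequality and the
reflection $x\mapsto-x$, for every $k\ge0$,
\begin{equation}\label{eq:half}
\mP\big(\text{an open track runs from $I$ to }[0,\infty)\times\{k\}\big)
\ge1-\eps^{5/2}\ge1-\eps .
\end{equation}
Choose $m\ge1$ with $(1-p^{K^2})^m\le\eps$, and put $b=(m+2)K$.

\smallskip\noindent\emph{Step 1: choosing the height.}
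Let $V_n$ be the event that some open track $f$ on $[-n,n]$ has $|f(0)|\le K$ and
$|f|<3b$. Then $\mP(V_2)\ge1-\eps^5$. Also $\mP(V_n)\to0$, since two consecutive
levels of closed sites block the strip $|x|<3b$. Let $n$ be the largest even
integer with $\mP(V_n)\ge1-\eps$.

Let $S$ be the event that an open track from $I$ reaches $x=3b$ at a time in
$[0,n+2]$. If $I$ meets $\mathbf A$, then $V_{n+2}$, or $S$, or one of the three
reflections of $S$ occurs. Harris's inequality gives
$\mP(V_{n+2}^c)\,\mP(S^c)^4\le\eps^5$. Since $\mP(V_{n+2}^c)>\eps$, we get
$\mP(S)\ge1-\eps$.

\smallskip\noindent\emph{Step 2: from the side to the top.}
Let $G$ be the event that an open track runs from $I$ to $[2b,\infty)\times\{n\}$.
We show that $\mP(G)\ge1-3\eps$.

Say that $(x,t)$ is \emph{reached} if some track from $I$ to $(x,t)$ is open before
time $t$. This depends only on the levels below $t$. For $1\le j\le m$ put
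$x_j=2b+jK$, and let $\tau_j$ be the first time at which $x_j$ is reached. When
$\tau_j<\infty$, the point $(x_j,\tau_j)$ is entered by a step to the right, so it
is a site. Also $\tau_{j+1}\ge\tau_j+K$.

Say that trial $j$ \emph{succeeds} if $\tau_j<\infty$ and the $K^2$ points
$(x_j+x,\tau_j+t)$ with $|x|\le t<K$ are open. The levels below $\tau_j$ determine
all earlier trials, and given these levels trial $j$ succeeds with probability at
least $p^{K^2}$. So the probability that $\tau_m<\infty$ and all trials fail is at
most $\eps$. On $S$ we have $\tau_m\le n+2-2K\le n-K$, because $x_m=3b-2K$. Hence,
with probability at least $1-2\eps$, there is a first successful trial $J$ and
$\sigma=\tau_J+K\le n$.

In that case every point of $(x_J,\sigma)+I$ is reached, and $(x_J,\sigma)$ is a
site. The event $\{J=j,\ \sigma=s\}$ depends only on the levels below $s$. So by
\eqref{eq:half}, with conditional probability at least $1-\eps$, an open track runs
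from $(x_J,\sigma)+I$ to $[x_J,\infty)\times\{n\}$. Then $G$ occurs.

\smallskip\noindent\emph{Step 3: wedges.}
A \emph{wedge at $o$} is an open track $f$ on $[-n,n]$ with
\[
f(0)\le K,\qquad f(\pm n)\ge b+K,\qquad |f|<9b .
\]
Wedges at other sites are defined by translation. With probability at least
$1-8\eps$, the following four open tracks exist:
\begin{itemize}
\item $f_0$ on $[-n,n]$, with $|f_0(0)|\le K$ and $|f_0|<3b$ (the event $V_n$);
\item $f_1$ on $[-n,n]$, with $3b<f_1<9b$ (from $V_n$ shifted by $(6b,0)$);
\item $g_+$ on $[0,n]$ and $g_-$ on $[-n,0]$, with $g_\pm(0)\le-K$ and
$g_\pm(\pm n)\ge2b-2K\ge b+K$ (from $G$ shifted by $(-2K,0)$, and its time
reflection).
\end{itemize}
The two open tracks $\min(\max(f_0,g_\pm),f_1)$ both equal $f_0(0)$ at time $0$,
and together they form a wedge at $o$. The existence of a wedge at $o$ depends on
finitely many sites. So it still has probability more than $1-\eps_0$ at some
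$p'<p$, with the same $K$, $b$ and $n$.

\smallskip\noindent\emph{Step 4: wedges cross.}
Work at $p'$, and call $(i,k)$ good if there is a wedge at the site $(ib,kn)$.
These events satisfy the hypotheses of (P). If $f$ is a wedge at $o$ and $f'$ is a
wedge at $(\pm b,n)$, then
\[
f(0)\le K\le f'(0)\qquad\text{and}\qquad f(n)\ge b+K\ge f'(n),
\]
so $f$ and $f'$ meet during $[0,n]$. Along the sequence given by (P), the $k$th
wedge therefore meets the next one during $[kn,(k+1)n]$. Switching wedges at these
meetings gives an infinite open track. Hence $\Theta(p')>0$.
\end{proof}

\begin{corollary}\label{cor:alpha}
We have $\frac12\le p_c<1$ and $\Theta(p_c)=0$. On $(p_c,1]$ the function $\alpha$
is strictly increasing and satisfies $0<\alpha(p)\le2p-1$. It tends to $0$ as
$p\downarrow p_c$.
\end{corollary}

\begin{proof}
Applying (P) to the open points gives $p_c<1$. For $p>p_c$, Proposition
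\ref{prp:speed} gives $0\le\alpha(p)\le\alpha(1)-2(1-p)=2p-1$, so $p_c\ge\frac12$.
By part (b) of that proposition, $\alpha$ is strictly increasing on $(p_c,1]$, and
hence positive there. Proposition \ref{prp:wedge} gives $\Theta(p_c)=0$, so
$\alpha(p_c)\le0$ by part (c). Part (a) now gives the limit.
\end{proof}

\section{Slopes, coupling and the phase transition for Model \ref{mod}}
\label{sec:slopes}

By Corollary \ref{cor:alpha}, Proposition \ref{prp:fill} applies to every
$p\ge1-p_c$, and in particular to every $p\ge p_c$. It remains to find the growth
rate of $h$.

\begin{proposition}\label{prp:slope}
If $p>p_c$, then almost surely $h(t)/|t|\to\alpha(p)$ as $t\to\pm\infty$.
\end{proposition}

\begin{proof}
By symmetry we may take $t\to+\infty$. Since $h(t)\le\tilde h(t)+1\le R_t+1$, we
have $\limsup h(t)/t\le\alpha$.

Fix even integers $a$ and $c>0$ with $a/c<\alpha$. Almost surely the convergence in
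Proposition \ref{prp:speed} holds for all starting half-lines $L_y$ at once. So for
all large $k$, some open track $g$ on $[0,kc]$ has $g(0)\le\tilde h(0)$ and
$g(kc)\ge ka$. Following $\tilde h$ up to time $0$, and $\max(\tilde h,g)$
afterwards, gives an open track $g'$ on $(-\infty,kc]$ with $g'(0)\le0$ and
$g'(kc)\ge ka$.

Suppose also that $(ka,kc)\in\mathbf A$, and let $f$ be an open track on $\Z$
through this site. Follow $\min(f,g')$ up to time $kc$, and $f$ afterwards. The
result belongs to $\mc T$ and passes through $(ka,kc)$. Hence $h(kc)\ge ka$, by
Proposition \ref{prp:boundary}(a).

By \eqref{eq:ray}, the set of $k$ with $(ka,kc)\in\mathbf A$ has a positive density,
so the ratios of its consecutive members tend to $1$. As $h$ has increments $\pm1$,
it follows that $\liminf h(t)/t\ge a/c$. Now let $a/c\uparrow\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(III)]
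By Proposition \ref{prp:fill}, the boundary of $\barc_o$ is the nearest-neighbour
path $(h(t),t)_{t\in\Z}$. In the original coordinates its points are
$\frac12(h(t)-t,\,h(t)+t)$. By Proposition \ref{prp:slope}, its northwest-pointing
half ($t\to+\infty$) has asymptotic slope
\[
\rho_p=-\frac{1+\alpha(p)}{1-\alpha(p)},
\]
and its southeast-pointing half ($t\to-\infty$) has asymptotic slope $1/\rho_p$.
The claims about $\rho_p$ follow from Corollary \ref{cor:alpha}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(II)]
Let $h_i$ be the function $h$ at parameter $p_i$. By Proposition \ref{prp:fill}, we
must show that $h_1\le h_2$ and $h_1\ne h_2$. If $p_1=p_c$, then $h_1\equiv-\infty$
and $h_2$ is finite. Otherwise the track $\tilde h_1$ is still open at $p_2$, so
$h_2\ge\tilde h_1\ge h_1-1$, and $h_2\ge h_1$ by parity. The two functions differ
because their growth rates satisfy $\alpha(p_1)<\alpha(p_2)$.
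\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(I)]
If $1-p_c\le p\le p_c$, then $\Theta(p)=\Theta(1-p)=0$. Propositions
\ref{prp:boundary}(c) and \ref{prp:fill} give $\barc_o=\Z^2$ almost surely, and
Lemma \ref{lem:B} applies.

If $p>p_c$, then almost surely $\tilde h$ is an open track with $\tilde h(0)\le0$
and $\tilde h(t)\to+\infty$ as $|t|\to\infty$. Reflect and translate the set of open
points. We find that almost surely there is also an open track $f$ on $\Z$ with
$f(0)\ge2$ and $f(t)\to-\infty$ as $|t|\to\infty$. By Proposition
\ref{prp:boundary}(a), no site with $x\ge f(t)$ connects to $o$. Therefore
$\mc M_o\subset\{(x,t):\tilde h(t)\le x<f(t)\}$, which is finite. The case $p<1-p_c$
follows by the mirror symmetry.
\end{proof}

\section{A lower bound on $p_c$}\label{sec:bound}

We return to the original coordinates and follow OTSP column by column. The
one-column drift \eqref{eq:s1} is the quantity that gives the bound $0.5698$ in
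\cite{HS2}. We use \eqref{eq:add} to subtract a correction for every later column.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $p=0.5738$ and $q=1-p$. For $A\subset\Z$, let $Y_k(A)$ be the set of heights $y$
such that, for some $a\in A$ with $a\le y$, the sites at heights $a,\dots,y$ in
column $-k$ are open. Open OTSP paths starting from $A$ in that column can enter the
next column at the heights $T_kA=Y_k(A)\cup(Y_k(A)+1)$. Put
$s_n=\max T_{n-1}\cdots T_0L_0$. This variable has geometric tails, so it is
integrable.

Let $[u,v]$ be the top run of consecutive heights in $Y_0(L_0)$, so that $s_1=v+1$,
and let $\ell=v-u+1$. We have $\mP(v=j)=p^{j+1}q$ for $j\ge0$ and $\mP(v=-j)=q^jp$
for $j\ge1$. Hence
\begin{equation}\label{eq:s1}
\mE[s_1]=1+\frac{p^2}{q}-\frac qp<1.0298 .
\end{equation}
If $o$ is open, $\ell-1$ is a sum of two independent variables with law
$(p^jq)_{j\ge0}$. If $o$ is closed, it is one such variable. With $\beta=q/(1-pq)$,
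this gives
\[
\mE[q^{\ell+1}]=q^2(p\beta^2+q\beta)=\frac{q^4(1+p^2)}{(1-pq)^2}.
\]

Let $B=T_1T_0L_0$ and $B'=T_1L_{s_1}\supset B$, and let $Z$ be the number of points
of $B'$ above $\max B$. Condition on $[u,v]$. In column $0$, height $u-1$ is then
closed and the lower sites are unconstrained. For $i\ge0$ and $k\ge1$, consider the
event that
\begin{itemize}
\item in column $0$, the $i+k$ sites just below height $u-1$ are closed;
\item in column $-1$, reading down from height $v+1$, we see $\ell+1+i$ closed
sites, then $k$ open sites, then a closed site.
\end{itemize}
These events are disjoint, with conditional probabilities $q^{\ell+1}q^{2i+1}(pq)^k$.
On such an event, $T_0L_0$ misses the heights $u-i-k,\dots,u-1$, which include those
of the $k$ open sites. So $\max B<u-i-k$, whereas $B'$ contains $u-i-k,\dots,u-i$.
Thus $Z\ge k+1$, and
\begin{equation}\label{eq:Z}
\mE[Z]\ge\mE[q^{\ell+1}]\sum_{i\ge0}\sum_{k\ge1}(k+1)q^{2i+1}(pq)^k
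=\frac{q^6(1+p^2)(2-pq)}{(1+q)(1-pq)^4}>0.0301 .
\end{equation}

For $n\ge2$ let $F(A)=\max T_{n-1}\cdots T_2A$ (so $F(A)=\max A$ if $n=2$). The
function $F$ is independent of $(B,B')$. We have $F(B)=s_n$ and
$\mE[F(B')]=\mE[s_1]+\mE[s_{n-1}]$. Add the $Z$ extra points to $B$ in increasing
order. By \eqref{eq:add}, adding $y$ increases $F$ by at least $F(L_y)-F(L_{y-1})$,
which has mean $1$. Therefore, by \eqref{eq:s1} and \eqref{eq:Z},
\[
\mE[s_n]\le\mE[s_{n-1}]+\mE[s_1]-\mE[Z]<\mE[s_{n-1}]+0.9997 .
\]
So $\mE[s_n]<n$ for some $n$. Restarting from a full half-line every $n$ columns
bounds $s_{jn}$ by a sum of $j$ independent copies of $s_n$. Hence
$\limsup_js_{jn}/(jn)<1$ almost surely, and the same holds with any $L_y$ in place
of $L_0$.

If $p>p_c$, then $\tilde h$ gives an open OTSP path from some site of column $0$
with asymptotic slope $\rho_p<-1$, which contradicts this. So $p\le p_c$.
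\end{proof}

\end{document}
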